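\documentclass[10pt,a4paper,abstract=on,DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FSE}{\mathcal{E}^{\mathrm{FSE}}_L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Li}{Li}
\numberwithin{equation}{section}

\begin{document}
\title{Finite size energy of multi-dimensional free Fermi gases}
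\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-interacting fermions in a container of size $L$ in $\R^d$, $d\geq2$,
and the change of their ground-state energy caused by a bounded, compactly supported
potential of arbitrary sign, strength and shape. We prove that this change differs from
the Fumi term by $O(1/L)$, uniformly over all containers and boundary conditions, and we
find the optimal constant. For Dirichlet and Neumann containers we compute the term of
order $1/L$, the \emph{finite size energy}. It is determined by the scattering matrix
and by the billiard rays that return to the impurity. It vanishes if these rays have
measure zero, so that Affleck's relation with the orthogonality exponent fails in every
convex polytope. The relation does hold in a ball with antipodal boundary conditions.
On the cubic torus with $d\geq3$ the finite size energy has mean size $L^{-2+o(1)}$.
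\end{abstract}

\tableofcontents

\section{Introduction}

A local impurity has two effects on the ground state of a large Fermi gas. It shifts the
energy by an amount of order one, which Fumi \cite{Fumi} expressed through the scattering
phase shifts. It also makes the new ground state almost orthogonal to the old one. As
Anderson \cite{Anderson} found, their overlap decays like a power of the system size $L$.
Affleck and Ludwig \cite{AL,Affleck} argued from conformal field theory that the two
effects are linked: the orthogonality exponent should reappear as the coefficient of $1/L$
in the energy shift. In dimension one that coefficient was determined by Gebert
\cite{Gebert} on the half-line and by Otte and Spitzer \cite{OS} on the line. The latter
authors name non-radial potentials in higher dimensions as the next problem. We solve it
here for compactly supported potentials.

Let $d\geq2$ and let $V\in L^\infty(\R^d)$ be real-valued with compact support. Put
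$H\coloneqq-\Delta$ and $H_V\coloneqq H+V$ on $L^2(\R^d)$, and
$B_L\coloneqq\{|x|<L\}$. A \emph{container of size $L$} is a self-adjoint operator $H_L$
on $L^2(\Lambda_L)$, with $\Lambda_L\supset B_L$ open, which is bounded from below, has
compact resolvent, and acts as $-\Delta$ on $C_c^\infty(B_L)$. Thus the shape, the
boundary conditions (local or not) and any potential outside $B_L$ are arbitrary.
Let $\lambda_{j,L}$ and $\mu_{j,L}$ be the eigenvalues of $H_L$ and
$H_{V,L}\coloneqq H_L+V$ in ascending order. At Fermi energy $\nu>0$ the energy
difference is
\begin{equation*}
  \E_L(\nu)\coloneqq\sum_{\mu_{j,L}\leq\nu}(\mu_{j,L}-\nu)
     -\sum_{\lambda_{j,L}\leq\nu}(\lambda_{j,L}-\nu)
   =\int_{-\infty}^\nu\xi_L(\lambda)\,d\lambda ,
\end{equation*}
where $\xi_L(\lambda)\coloneqq\#\{j\mid\lambda_{j,L}\leq\lambda\}-\#\{j\mid\mu_{j,L}\leq\lambda\}$.
This is the quantity studied in \cite{OS}, with the weight $f(z)=z-\nu$. With the spectral
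shift function $\xi$ of the pair $H_V,H$ we split it into the \emph{Fumi term} and the
\emph{finite size energy},
\begin{equation*}
  \E_L(\nu)=\int_{-\infty}^\nu\xi(\lambda)\,d\lambda+\FSE(\nu).
\end{equation*}
The scattering matrix $S(\nu)$ is a unitary operator on
$\hh\coloneqq L^2(\mathbb S^{d-1})$. We write its eigenvalues as $e^{2i\delta_j}$ with
$-\frac\pi2<\delta_j\leq\frac\pi2$. The orthogonality exponent of \cite{GKMO} is
$\gamma(\nu)=\pi^{-2}\sum_j\delta_j^2$.

Our first result is Fumi's formula with the optimal error term.

\begin{theorem}\label{t:bound}
For every $\nu>0$,
\begin{equation*}
  \lim_{L\to\infty}\ \sup_{H_L}\ L\,|\FSE(\nu)|
   =\frac{\sqrt\nu}{\pi}\sum_j|\delta_j|\,(\pi-|\delta_j|)<\infty ,
\end{equation*}
where the supremum is taken over all containers of size $L$.
\end{theorem}

For a given shape, the coefficient of $1/L$ depends on the classical motion. Let
$0\in\Lambda\subset\R^d$ and let $x(t;\omega)$ be the billiard ray in $\Lambda$ that leaves
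the origin with velocity $\omega\in\mathbb S^{d-1}$. We call $\omega$ \emph{regular up to
time $t$} if the ray has finitely many reflections in $[0,t]$, all of them transversal and
at points near which $\partial\Lambda$ is $C^\infty$. We call $\omega$ \emph{regular} if
this holds for all $t$.

\begin{hypothesis}\label{h}
$\Lambda$ is a bounded Lipschitz domain containing $0$, scaled so that
$\dist(0,\partial\Lambda)=1$, and almost every direction is regular. $H_L$ is the Dirichlet
($\sigma\coloneqq-1$) or Neumann ($\sigma\coloneqq1$) Laplacian on $L\Lambda$.
\end{hypothesis}

The condition on the rays holds for every position of the origin in a convex polytope
(by unfolding and \cite{Sinai}) and in a smooth convex body of positive curvature
\cite{Gruber}. In any piecewise smooth domain it holds for almost every position
\cite[Ch.~6]{CFS}.

Let $\mathcal L$ be the set of regular directions whose ray returns to the origin. Let
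$\ell(\omega)$ be the time of first return and $\Theta\omega$ the velocity at that time.
The \emph{return operator} $U(\zeta)$ on $\hh$ is given by
\begin{equation}\label{U}
  (b,U(\zeta)a)\coloneqq\int_{\mathcal L}\overline{b(\Theta\omega)}\,
     e^{i\zeta\ell(\omega)}J(\omega)\,a(\omega)\,d\omega,\qquad\im\zeta\geq0 .
\end{equation}
Here $|J|^2$ is the Jacobian of $\Theta$, and the phase of $J$ records reflections and
focal points, see \eqref{J}. We have $\|U(\zeta)\|\leq e^{-2\im\zeta}$. The main result is
the following.

\begin{theorem}\label{t:main}
Assume Hypothesis \ref{h} and put $U_s\coloneqq U(\sqrt\nu L+is)$. Then, as $L\to\infty$,
\begin{equation}\label{main}
  \FSE(\nu)=-\frac{2\sqrt\nu}{\pi L}\int_0^\infty
     \ln\big|\det\big[(\id-U_s)^{-1}(\id-U_sS(\nu))\big]\big|\,ds+o\Big(\frac1L\Big),
\end{equation}
locally uniformly in $\nu>0$.
\end{theorem}

The impurity enters \eqref{main} only through $S(\nu)$, and the container only through $U$.
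To state some consequences, let $(\mathcal Pa)(\omega)\coloneqq a(-\omega)$. By the
\emph{antipodal ball} we mean the Laplacian on $B_L$ with Neumann conditions on even and
Dirichlet conditions on odd functions. It glues $x\in\partial B_L$ to $-x$ and is the
analogue of periodic boundary conditions on $[-L,L]$.

\begin{corollary}\label{c:examples}
Put $u\coloneqq e^{2i\sqrt\nu L-i\pi(d-1)/2}$.
\begin{enumerate}
\item If Hypothesis \ref{h} holds and $\mathcal L$ is a null set, then $L\FSE(\nu)\to0$.
This is the case in every convex polytope.
\item For the Dirichlet or Neumann Laplacian on $B_L$ put $U\coloneqq\sigma u\mathcal P$,
and for the antipodal ball put $U\coloneqq u\id$. Then
\begin{equation}\label{ball}
  L\FSE(\nu)=\frac{\sqrt\nu}{4\pi}
   \tr\big[\arccos^2(-\re(US(\nu)))-\arccos^2(-\re U)\big]+o(1).
\end{equation}
\item In the antipodal ball, $L\FSE(\nu)\to\pi\sqrt\nu\,\gamma(\nu)$ along the lengths with
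$u=-1$, and $L\FSE(\nu)\to-\frac{\sqrt\nu}\pi\sum_j|\delta_j|(\pi-|\delta_j|)$ along the
lengths with $u=1$.
\end{enumerate}
\end{corollary}

Formula \eqref{ball} has the same form as the one-dimensional result
\cite[Thm.~1.2]{OS}. The first limit in part 3 is Affleck's relation, in the normalization
of \cite{Gebert}, for an arbitrary non-radial potential. By part 1, no such relation can
hold in a convex polytope. There the coefficient of $1/L$ is zero, whereas for Dirichlet
conditions and $0\leq V\neq0$ the squared overlap is at most $L^{-\gamma+o(1)}$ with
$\gamma>0$ (for almost every $\nu$, along subsequences) \cite{GKMO}. So the relation
requires a container that refocuses the scattered waves. Fixing the particle number
instead of $\nu$ does not change the coefficient when $\Lambda$ obeys the two-term Weyl
law, see Proposition \ref{p:mc}.

When the coefficient vanishes, the true order is a finer question. We answer it, in the
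mean, for the periodic box.

\begin{theorem}\label{t:torus}
Let $H_L$ be the periodic Laplacian on $(-L,L)^d$, let $I\subset(0,\infty)$ be a compact
interval, and let $\eps>0$. Then $|\FSE(\nu)|\leq CL^{-2d/(d+1)+\eps}$ on $I$ for large $L$.
If $d\geq3$ and $\xi$ takes no integer value on $I$, then for large $L$ and some $c>0$
\begin{equation*}
  cL^{-2}\leq\int_I|\FSE(\nu)|\,d\nu\leq CL^{-2+\eps}.
\end{equation*}
\end{theorem}

For $d\geq2$, convergence to the Fumi term was known for standard boundary conditions
\cite{GKS,HM}, although $\xi_L$ itself can be unbounded in $L$ \cite{Kirsch}. Bounds on the
limit are proved in \cite{FLLS}. We know of no earlier rate of convergence for non-radial
potentials in this model, and of no earlier formula for the correction.

The proofs of the theorems are in Sections \ref{s:asymptotics} and \ref{s:torus}. Like
\cite{OS}, we start from a contour integral of a perturbation determinant and separate the
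infinite-volume resolvent from a remainder $D_L$. Relative determinants of this kind are
familiar from Casimir energies \cite{BW,KK,HSW}. In dimension one, $D_L$ is an explicit
operator of rank two. Here it has infinite rank and is not explicit. In Section
\ref{s:energy} we factorize it through a shell of radius comparable to $L$. This gives
bounds that hold for all containers and reduces the problem to an operator on the Fermi
sphere. Section \ref{s:return} identifies that operator by means of Ralston's Gaussian
beams \cite{Ralston}. The return operator was introduced by Safarov in his work on the
pointwise Weyl law \cite{Safarov,SV}, see also \cite{SZ}. Loops play a similar role for
eigenfunctions of point scatterers \cite{Verdasco}, and determinants of the type
$\det(\id-US)$ occur in the scattering approach to quantization \cite{DoS}. The constant in
Theorem \ref{t:bound} comes from H\"ormander's version of Bohr's inequality
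\cite{Hormander}. We prove nothing new about the overlap itself.

\section{Representation of the energy difference \texorpdfstring{$\E_L(\nu)$}{}}
\label{s:energy}

Throughout, $k\coloneqq\sqrt\nu$, $\hat x\coloneqq x/|x|$, $\C_+\coloneqq\{\im\zeta>0\}$,
and $I\subset(0,\infty)$ is a compact interval. Scalar products are linear in the second
argument. We write $\varkappa_j(X)$ for the singular values and $\|X\|_1$ for the trace norm
of $X$. We fix a ball $B=B_{r_V}$ outside which $V$ vanishes, with indicator function
$\chi$, and regard operators $\chi X\chi$ as acting on $L^2(B)$. Unless stated otherwise,
constants $C,c>0$ do not depend on $L$, on the container, or on $\nu\in I$. The standard
facts that we use are collected in Appendix \ref{s:scattering}.

\subsection{Decomposition of the resolvent}

Let $R(z)\coloneqq(H-z)^{-1}$, and let $R_V,R_L,R_{V,L}$ be the resolvents of
$H_V,H_L,H_{V,L}$. We compare finite and infinite volume through
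\begin{equation*}
  D_L(z)\coloneqq\chi(R_L(z)-R(z))\chi,\qquad
  D_{V,L}(z)\coloneqq\chi(R_{V,L}(z)-R_V(z))\chi .
\end{equation*}
Fix $0<\rho<1$ and a real $\beta\in C_c^\infty((\rho,1))$ with $\int\beta=1$. Let
$L\geq2(r_V+1)/\rho$ and put
\begin{equation*}
  \eta(x)\coloneqq\int_{|x|/L}^\infty\beta(r)\,dr,\qquad
  W(z)\coloneqq[\Delta,\eta]R(z)\chi .
\end{equation*}
Functions in the range of $W(z)$ are supported in the shell $\rho L<|x|<L$, so both $R_L$
and $R$ act on them.

\begin{lemma}\label{l:D}
Let $z\notin\spec(H_L)\cup[0,\infty)$ and $w\coloneqq\sqrt z$ with $\im w>0$. Let $p>0$.
\begin{enumerate}
\item We have $D_L(z)=W(\bar z)^*(R_L(z)-R(z))W(z)$.
\item The singular values satisfy
\begin{equation}\label{sv1}
  \varkappa_j(D_L(z))\leq C_p\,j^{-p}\,\frac{(1+|w|)^{C_p}}{L|w|}\,e^{-\rho L\im w}
     \big(\|R_L(z)\|+\|R(z)\|\big).
\end{equation}
\item For $z=\nu+2iks/L$ with $\nu\in I$ and $s>0$,
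\begin{equation}\label{sv2}
  \varkappa_j(D_L(z))+\varkappa_j(D_{V,L}(z))\leq C_p\,j^{-p}s^{-1}e^{-c\sqrt s}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $f\in L^2(B)$ the function $\eta R(z)f$ is in $H^2$ and has compact support in $B_L$.
Hence it lies in the domains of both $H_L$ and $H$, and
$(-\Delta-z)\eta R(z)f=f-W(z)f$. Therefore
\begin{equation*}
  R_L\chi=\eta R\chi+R_LW,\qquad R\chi=\eta R\chi+RW .
\end{equation*}
Let $X(z)$ be the compression of $R_L(z)-R(z)$ to $L^2(B_L)$. Subtracting gives
$X(z)\chi=X(z)W(z)$. The adjoint of this identity at $\bar z$ is
$\chi X(z)=W(\bar z)^*X(z)$. Together they prove the claim.

2. The kernel of $W(z)$ is $2\nabla\eta(x)\cdot\nabla G_w(x-y)+\Delta\eta(x)G_w(x-y)$. On its
support $|x-y|\geq\rho L/2\geq1$. The derivatives of $\eta$ are $O(1/L)$ and the shell has
volume $O(L^d)$. So \eqref{green1} shows that $W(z)^*$ and $W(\bar z)^*$ map $L^2$ into the
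Sobolev space $H^n(B)$ with norm at most
\begin{equation*}
  C_nL^{-1/2}|w|^{-1/2}(1+|w|)^{C_n}e^{-\rho L\im w/2}.
\end{equation*}
The embedding $H^n(B)\to L^2(B)$ has singular values $O(j^{-n/d})$. Now use part 1.

3. On this line the resolvents have norm at most $L/(2ks)$. Moreover
$|w|^2=\nu+2(\im w)^2$ and $L\im w\geq c\min\{s,\sqrt s\}$. Thus \eqref{sv1} gives the bound
for $D_L$. The proof of part 1 applies equally to $D_{V,L}$, with $W(z)$ replaced by
\begin{equation*}
  [\Delta,\eta]R_V(z)\chi=W(z)(\id-VR_V(z)\chi).
\end{equation*}
The last factor is uniformly bounded for $\re z\in I$ by the limiting absorption principle.
\end{proof}

\subsection{Perturbation determinant \texorpdfstring{$\Delta_L(z)$}{}}

For $z\notin\R$ put $K\coloneqq\chi R(z)V$ and $K_L\coloneqq\chi R_L(z)V$. Then
$(\id+K)^{-1}=\id-\chi R_VV$ and $(\id+K_L)^{-1}=\id-\chi R_{V,L}V$. The operators $K$ and
$K_L$ are not of trace class, but their difference $D_LV$ is. With
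$\mathcal T(z)\coloneqq V-VR_V(z)V$ we define
\begin{equation}\label{Delta}
  \Delta_L(z)\coloneqq\det\big[(\id+K_L)(\id+K)^{-1}\big]=\det(\id+D_L(z)\mathcal T(z)).
\end{equation}
Its reciprocal has a similar form,
\begin{equation}\label{Deltainv}
  \Delta_L(z)^{-1}=\det\big[(\id+K)(\id+K_L)^{-1}\big]=\det(\id-(\id+K)D_{V,L}(z)V).
\end{equation}
This yields a two-sided bound without any information on the eigenvalues near $\nu$.

\begin{lemma}\label{l:Delta}
For $0<\eps<1$, $\nu\in I$ and $s>0$,
\begin{equation*}
  \big|\ln|\Delta_L(\nu+2iks/L)|\big|\leq C_\eps\,s^{-\eps}e^{-c\eps\sqrt s}.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\ln|\det(\id+X)|\leq\sum_j\ln(1+\varkappa_j(X))\leq\eps^{-1}\sum_j\varkappa_j(X)^\eps$.
Apply this to \eqref{Delta} and \eqref{Deltainv}, and use \eqref{sv2} with $p=2/\eps$. The
factors $\mathcal T$ and $\id+K$ are uniformly bounded.
\end{proof}

\begin{proposition}\label{p:contour}
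For every container and every $\nu>0$,
\begin{equation}\label{contour}
  \FSE(\nu)=-\frac1\pi\int_0^\infty\ln|\Delta_L(\nu+iy)|\,dy
   =-\frac{2k}{\pi L}\int_0^\infty\ln|\Delta_L(\nu+2iks/L)|\,ds .
\end{equation}
In particular, $|\FSE(\nu)|\leq C/L$ for $\nu\in I$.
\end{proposition}

\begin{proof}
In this proof the container is fixed, and constants may depend on it.

(i) The resolvent identity gives, for $0\leq\alpha\leq1$,
\begin{equation*}
  D_{\alpha V,L}=(\id-\alpha\chi R_{\alpha V,L}V)\,D_L\,(\id-\alpha VR_{\alpha V}\chi).
\end{equation*}
By \eqref{sv1}, the function $F(z)\coloneqq\int_0^1\tr[D_{\alpha V,L}(z)V]\,d\alpha$ is
therefore holomorphic outside some half-line $[E_0,\infty)$. It satisfies
$F(\bar z)=\overline{F(z)}$ and is $O(|\im z|^{-4})$ on bounded sets. It is
$O(e^{-c\sqrt{|z|}})$ as $z\to\infty$ with $\re z$ bounded from above. Moreover,
\begin{equation*}
  \frac{d}{d\alpha}\ln\det\big[(\id+\alpha K_L)(\id+\alpha K)^{-1}\big]
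  =\tr\big[(\id+\alpha K_L)^{-1}K_L-(\id+\alpha K)^{-1}K\big]=\tr[D_{\alpha V,L}V].
\end{equation*}
Hence $e^F=\Delta_L$.

(ii) Let $f\in C_c^\infty(\R)$ have the almost analytic extension $\tilde f$. We insert the
Helffer--Sj\"ostrand formula $f(A)=\frac1\pi\int\bar\partial\tilde f(z)(A-z)^{-1}d^2z$, see
\cite[Ch.~8]{DS}, into \eqref{BS}. By (i) the integral of the difference converges in trace
norm. With Stokes' theorem we get
\begin{equation*}
  \int f\,(\xi_L-\xi)\,d\lambda=\frac1\pi\int\bar\partial\tilde f(z)F(z)\,d^2z
   =\lim_{y\to+0}\frac1\pi\int f(\lambda)\im F(\lambda+iy)\,d\lambda .
\end{equation*}

(iii) The function $F_1(z)\coloneqq-i\int_0^\infty F(z+iy)\,dy$ satisfies $F_1'=F$ and
\begin{equation*}
  \im F_1(z)=-\int_0^\infty\ln|\Delta_L(z+iy)|\,dy .
\end{equation*}
On $(-\infty,E_0)$ the function $\im F_1$ has derivative zero and tends to zero at
$-\infty$, so it vanishes there. By (ii), the distribution $\frac1\pi\im F_1(\cdot+i0)$ is
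thus the primitive of $\xi_L-\xi$ that vanishes near $-\infty$. That primitive is $\FSE$.
On $(0,\infty)$ the boundary value is attained locally uniformly, by Lemma \ref{l:Delta}.
Both sides of \eqref{contour} are continuous in $\nu$, so they agree at every $\nu>0$.
\end{proof}

\subsection{Reduction to the Fermi sphere}

We rescale by the unitary map $f\mapsto L^{d/2}f(L\,\cdot)$ and put $h\coloneqq1/(kL)$.
Then $H_L/(2\nu)$ becomes an operator $P_h$ that acts as $-\frac{h^2}2\Delta$ in $B_1$. Let
$\mathcal U_h(t)\coloneqq e^{-it(P_h-1/2)/h}$, and let $\mathcal U^0_h(t)$ be the same group
for $H$. For $\zeta\in\C_+$,
\begin{equation}\label{laplace}
  R_L(\nu+2k\zeta/L)\cong\frac{iL}{2k}\int_0^\infty e^{i\zeta t}\,\mathcal U_h(t)\,dt ,
\end{equation}
and likewise for $R$. Put $\beta_\zeta(r)\coloneqq\beta(r)e^{i\zeta r}$ and
$c_d\coloneqq e^{-i\pi(d-1)/4}$. To $a,b\in\hh$ we assign an outgoing and an incoming wave,
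\begin{equation*}
  (\Psi^+a)(x)\coloneqq\frac{\beta_\zeta(|x|)}{|x|^{(d-1)/2}}\,e^{i|x|/h}a(\hat x),\qquad
  (\Psi^-b)(x)\coloneqq\frac{\overline{\beta_\zeta(|x|)}}{|x|^{(d-1)/2}}\,e^{-i|x|/h}b(-\hat x).
\end{equation*}
The part of the outgoing wave that the container sends back is described by the operator
$M_L(\zeta)$ on $\hh$,
\begin{equation}\label{M}
  (b,M_L(\zeta)a)\coloneqq c_d^2\int_0^\infty e^{i\zeta t}
     \big(\Psi^-b,[\mathcal U_h(t)-\mathcal U^0_h(t)]\Psi^+a\big)\,dt .
\end{equation}
It is holomorphic in $\zeta$, and unitarity of the two groups gives
\begin{equation}\label{Mbound}
  \|M_L(\zeta)\|\leq2\|\beta\|_{L^2}^2\,e^{-2\rho\im\zeta}/\im\zeta .
\end{equation}
Let $\Gamma$ be the restriction \eqref{Gamma} to the Fermi sphere and
$T\coloneqq S(\nu)-\id$.

\begin{lemma}\label{l:M}
The following hold as $L\to\infty$, uniformly in the container and in $\nu\in I$.
\begin{enumerate}
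\item For fixed $\zeta\in\C_+$,
$\|D_L(\nu+2k\zeta/L)-2\pi i\,\Gamma^*M_L(\zeta)\Gamma\|=O(1/L)$.
\item For fixed $s>0$, $\Delta_L(\nu+2iks/L)-\det(\id-M_L(is)T)\to0$.
\end{enumerate}
Moreover, if $M_n,M_n'$ are bounded sequences with $M_n-M_n'\to0$ weakly, then
$\det(\id-M_nT)-\det(\id-M_n'T)\to0$ uniformly in $\nu\in I$.
\end{lemma}

\begin{proof}
1. For $z=\nu+2k\zeta/L$ we have $w=k+\zeta/L+O(L^{-2})$. For $x$ in the shell and $y\in B$,
\eqref{green2} gives
\begin{equation*}
  G_w(x-y)=\frac{ic_d}{2k}\Big(\frac k{2\pi|x|}\Big)^{\frac{d-1}2}
     e^{ik|x|+i\zeta|x|/L}\big(e^{-ik\hat x\cdot y}+O(1/L)\big).
\end{equation*}
The same expansion, multiplied by $ik$, holds for $\hat x\cdot\nabla G_w(x-y)$. Since
$\nabla\eta=-L^{-1}\beta(|x|/L)\hat x$ and $\Delta\eta=O(L^{-2})$, we obtain after rescaling
\begin{equation*}
  W(z)=2c_d\sqrt{\pi k/L}\;\Psi^+\Gamma+O(L^{-3/2}),\qquad
  W(\bar z)=2\bar c_d\sqrt{\pi k/L}\;\Psi^-\Gamma+O(L^{-3/2})
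\end{equation*}
in operator norm. The second formula is the complex conjugate of the first, because
$\overline{(\Gamma\bar f)(\omega)}=(\Gamma f)(-\omega)$. Insert both into Lemma \ref{l:D}.1,
and use \eqref{laplace} and $\|R_L-R\|=O(L)$.

2. Both operators in part 1 have singular values $O(j^{-2})$. Their difference thus has
singular values $O(\min\{L^{-1},j^{-2}\})$ and tends to zero in trace norm. Also
$\mathcal T(z)\to\mathcal T(\nu+i0)$ in norm. By \eqref{T}, for any bounded $M$,
\begin{equation*}
  \det\big(\id+2\pi i\,\Gamma^*M\Gamma\,\mathcal T(\nu+i0)\big)=\det(\id-MT).
\end{equation*}
This proves part 2. It also proves the last statement, since $\Gamma$ is continuous in
$\nu$ in Hilbert--Schmidt norm and so $\|\Gamma^*(M_n-M_n')\Gamma\|_1\to0$ uniformly.
\end{proof}

\section{Return operator \texorpdfstring{$U(\zeta)$}{U}}\label{s:return}

In this section we assume Hypothesis \ref{h}. Then $P_h=-\frac{h^2}2\Delta$ on the fixed
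domain $\Lambda$, and $M_L(\zeta)$ depends on $\nu$ and $L$ only through $h$.

\subsection{General properties of \texorpdfstring{$U(\zeta)$}{U}}

Along a regular ray we carry an orthonormal frame of $\dot x^\perp$, constant on each
segment and mirrored at each reflection. Consider a reflection at time $t_j$, with incoming
velocity $v$ and inner unit normal $n$. The boundary near $x(t_j)$ consists of the points
$x(t_j)+y+\frac12\mathrm{II}(y,y)n+O(|y|^3)$, $y\perp n$. Let $\pi_j$ be the projection onto
$n^\perp$ along $v$, and let $Q_j$ be the real symmetric matrix of the form
$-2|v\cdot n|\,\mathrm{II}(\pi_j\cdot,\pi_j\cdot)$ on $v^\perp$.

A \emph{Jacobi matrix} is a continuous $(d-1)\times(d-1)$ matrix function $Y(t)$, affine
between reflections, with
\begin{equation}\label{mirror}
  \dot Y(t_j+)=\dot Y(t_j-)+Q_jY(t_j).
\end{equation}
This is the mirror equation, that is, the linearized billiard flow. Let $Y_0$ and $Y_1$ be
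the Jacobi matrices with data $(Y(0),\dot Y(0))=(\id,0)$ and $(0,\id)$, respectively.

Let $\mathfrak S$ be the convex set of complex symmetric matrices with positive definite
imaginary part. Both $Y^T\dot Y-\dot Y^TY$ and $Y^*\dot Y-\dot Y^*Y$ are conserved. So if
$\dot YY^{-1}\in\mathfrak S$ at one time, then $Y$ is invertible and
$\dot YY^{-1}\in\mathfrak S$ at all times.

Let $\mathcal L_n$ be the set of regular directions with at least $n$ returns to the origin,
and let $\ell_n(\omega)$ be the time of the $n$th return. Note that $\ell_n\geq2n$. Let
$m(t)$ be the number of reflections up to time $t$. For $Z\in\mathfrak S$, say $Z=i\id$,
define
\begin{equation}\label{J}
  J_n(\omega)\coloneqq\sigma^{m(\ell_n)}\big[\det(Y_0+Y_1Z)(\ell_n)\big]^{-1/2},\qquad
  J\coloneqq J_1 .
\end{equation}
The square root is continued in $t$ from the value $1$ at $t=0$.

\begin{lemma}\label{l:U}
For almost every $\omega\in\mathcal L_n$ the number $J_n(\omega)$ does not depend on $Z$.
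The map $\Theta^n$ is injective on $\mathcal L_n$ and has Jacobian $|J_n|^2$. Furthermore,
$\|U(\zeta)\|\leq e^{-2\im\zeta}$ and
\begin{equation}\label{Un}
  (b,U(\zeta)^na)=\int_{\mathcal L_n}\overline{b(\Theta^n\omega)}\,
     e^{i\zeta\ell_n(\omega)}J_n(\omega)a(\omega)\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the regular ray $\omega_0$ returns at time $\ell_0$. For $\omega$ near
$\omega_0$, let $X(\omega)$ and $\tilde\Theta(\omega)$ be the position and velocity of the
ray at its closest approach to the origin near time $\ell_0$. These maps are smooth, and the
ray returns near time $\ell_0$ exactly if $X(\omega)=0$. At such a return, at time $\ell$,
we have $dX=Y_1(\ell)$ and $d\tilde\Theta=\dot Y_1(\ell)$.

The differential of a smooth map vanishes almost everywhere on the zero set of that map.
Countably many neighbourhoods of pairs $(\omega_0,\ell_0)$ cover all returns. Hence
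$Y_1(\ell_n)=0$ for almost every $\omega\in\mathcal L_n$. For such $\omega$, the square
$J_n^2=1/\det Y_0(\ell_n)$ does not depend on $Z$. Since $J_n$ is continuous in $Z$ and
$\mathfrak S$ is connected, neither does $J_n$.

The identity $Y_0^T\dot Y_1-\dot Y_0^TY_1=\id$ now gives
$|\det d\tilde\Theta|=|\det Y_0(\ell_n)|^{-1}=|J_n|^2>0$. By time reversal, $\Theta^n$ is
injective. The area formula, applied on countably many pieces, yields
\begin{equation}\label{area}
  \int_{\mathcal L_n}|b(\Theta^n\omega)|^2|J_n(\omega)|^2\,d\omega\leq\|b\|^2 .
\end{equation}
In particular, preimages of null sets under $\Theta^n$ are null sets. The norm bound follows
from \eqref{area}, the Cauchy--Schwarz inequality and $\ell\geq2$.

After the first return, the matrix $Y(\ell+t)Y(\ell)^{-1}$, with $Y=Y_0+Y_1Z$, is a Jacobi
matrix for the ray $\Theta\omega$. Its data are $(\id,Z')$ for some $Z'\in\mathfrak S$.
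Independence of $Z$ therefore gives $J_{n+1}(\omega)=J_n(\Theta\omega)J(\omega)$ almost
everywhere. Now \eqref{Un} follows by induction.
\end{proof}

\subsection{Gaussian beams}

We need the evolution of a wave packet to high order in $h$, through caustics and
reflections. The construction is that of \cite{Ralston}. We recall it because we need the
leading amplitude. For $q=r\omega\in B_1\setminus\{0\}$ put
\begin{equation*}
  g_q(x)\coloneqq\chi_0(x-q)\exp\Big[\frac{i|x|}h-\frac{|x-q|^2}{2h}\Big],
\end{equation*}
where $\chi_0\in C_c^\infty(\R^d)$ equals one near $0$ and has sufficiently small support.

\begin{lemma}\label{l:beam}
Fix $t>0$, $\rho'<1$ and $N\in\N$. Let $q=r\omega$ range over a compact subset of
$B_1\setminus\{0\}$ on which $\omega$ is regular up to time $t+2$. Put
$x_q\coloneqq x(r+t;\omega)$. Then, uniformly in $q$,
\begin{equation*}
  \mathcal U_h(t)g_q=Ae^{i\phi/h}+O(h^N)\ \text{in}\ L^2(B_{\rho'}),\qquad
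  |Ae^{i\phi/h}|\leq Ce^{-c|x-x_q|^2/h}.
\end{equation*}
Here $\phi$ is smooth and $A$ is a polynomial in $h$ with smooth coefficients. If
$x_q\in B_{\rho'}$, then at $x=x_q$
\begin{equation*}
  \phi=r+t,\quad\nabla\phi=\dot x(r+t),\quad\phi''=\frac i{1+it}\oplus Z,\quad
  A=\frac{\sigma^{m(r+t)}}{(1+it)^{1/2}}\,[\det Y(r+t)]^{-1/2}+O(h).
\end{equation*}
The direct sum refers to $\R\dot x\oplus\dot x^\perp$. The matrix $Y$ is the Jacobi matrix
with $Y(r)=\id$ and $\dot Y(r)=(r^{-1}+i)\id$, the root is continued from time $r$, and
$Z\coloneqq(\dot YY^{-1})(r+t)$.
\end{lemma}

\begin{proof}
(i) Segments. Let $\mathcal S\coloneqq ih\partial_t+\frac{h^2}2\Delta+\frac12$ and
$A=\sum_{l\leq N'}h^lA_l$, with $N'$ large. Then
\begin{equation*}
  e^{-i\phi/h}\mathcal S(Ae^{i\phi/h})
  =-\big(\partial_t\phi+\tfrac12\nabla\phi\cdot\nabla\phi-\tfrac12\big)A
   +ih\big(\partial_tA+\nabla\phi\cdot\nabla A+\tfrac12A\Delta\phi\big)+\tfrac{h^2}2\Delta A .
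\end{equation*}
We require the eikonal expression, and the coefficients of $h,\dots,h^{N'+1}$, to vanish to
high order on the ray $x(r+t)$. With $\nabla\phi=\dot x$ on the ray, this means that along it
\begin{equation*}
  \tfrac d{dt}\phi=1,\qquad\tfrac d{dt}\phi''=-(\phi'')^2,\qquad
  \tfrac d{dt}A_0=-\tfrac12A_0\tr\phi'' .
\end{equation*}
All other Taylor coefficients solve a triangular system of linear differential equations.
The initial values are read off from $g_q$. In particular, initially
$\phi''=i\oplus(r^{-1}+i)\id$. The Riccati equation is solved by
$\frac i{1+it}\oplus\dot YY^{-1}$, whose imaginary part stays positive. The formula for
$A_0$ follows.

(ii) Reflections. We add a reflected beam $A^+e^{i\phi^+/h}$ to the incoming one
$A^-e^{i\phi^-/h}$. On $\Sigma\coloneqq\R\times\partial\Lambda$ we require
$\phi^+=\phi^-$ and $\partial_n\phi^+=-\partial_n\phi^-$, to high order at the point of
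reflection. In the Dirichlet case we require $A^+=-A^-$ there. In the Neumann case we
require $\frac ih\partial_n\phi^+(A^+-A^-)+\partial_n(A^++A^-)=0$, which is solved order by
order in $h$. In both cases $A^+_0=\sigma A^-_0$.

By transversality, $\Sigma$ is non-characteristic. So these data determine the Taylor
coefficients of the reflected beam, which is then continued as in (i). To find its Hessian,
move the reflection to $t=0$, $x=0$, and let $v^\pm$ be the two velocities. The second-order
terms of $\phi^+=\phi^-$ on $\Sigma$ give
\begin{equation*}
  (v^+\cdot n)\,\mathrm{II}(y,y)+(\phi^+)''[y-tv^+]
  =(v^-\cdot n)\,\mathrm{II}(y,y)+(\phi^-)''[y-tv^-],\qquad y\perp n ,
\end{equation*}
where brackets denote quadratic forms. The vector $y-tv^+$ is the mirror image of $y-tv^-$,
and $y=\pi_j(y-tv^-)$. Hence, in the moving frame, $\phi''$ jumps by $0\oplus Q_j$. This
agrees with \eqref{mirror} and leaves $\im\phi''$ unchanged.

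(iii) Errors. We cut each beam off to a thin tube around its segment, prolonged until the
tube has left $\Lambda$, and add the beams. In the tubes $\im\phi\geq c|x-x(r+t)|^2$, so a
factor $|x-x(r+t)|^l$ costs $h^{l/2}$. For large $N'$, the sum therefore satisfies the
equation, the initial condition and the boundary condition up to errors $O(h^{N+1})$,
together with any fixed number of derivatives. We remove the boundary error by subtracting
a function of the same order, supported near the reflection points. The result lies in the
domain of $P_h$, and Duhamel's formula bounds its distance from $\mathcal U_h(t)g_q$ by
$O(h^N)$.

At any given time, at most one beam meets $B_{\rho'}$. The construction depends smoothly on
$q$ locally, which gives uniformity.
\end{proof}

\subsection{Semiclassical limit of \texorpdfstring{$M_L(\zeta)$}{M}}

\begin{proposition}\label{p:limit}
For every $\zeta\in\C_+$, as $h=1/(kL)\to0$,
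\begin{equation*}
  M_L(\zeta)-\sum_{n\geq1}U(kL+\zeta)^n\to0\quad\text{weakly}.
\end{equation*}
\end{proposition}

\begin{proof}
We first show that for fixed $t>0$ and $a,b\in\hh$
\begin{equation}\label{fixedt}
  c_d^2\,(\Psi^-b,\mathcal U_h(t)\Psi^+a)
  =\sum_{n\geq1}\int_{\mathcal L_n}\overline{b(\Theta^n\omega)}\,e^{i\ell_n/h}J_n\,a(\omega)\,
     (\beta_\zeta*\beta_\zeta)(\ell_n-t)\,d\omega+o(1).
\end{equation}
Only $n\leq1+t/2$ contribute. By \eqref{area}, both sides are bounded by
$C(1+t)\|a\|\|b\|$ uniformly in $h$. The directions that are regular up to time $t+2$ form
an open set of full measure. We may therefore assume that $a$ and $b$ are smooth and that
$a$ has compact support in this set.

(i) Write $\Psi^+a=\alpha\,e^{i|x|/h}$ and $\overline{\Psi^-b}=\alpha'e^{i|x|/h}$, where
$\alpha$ and $\alpha'$ do not depend on $h$. Mollifying $\alpha$ gives
\begin{equation*}
  \Psi^+a=(2\pi h)^{-d/2}\int\alpha(q)\,g_q\,dq+o(1)\quad\text{in}\ L^2 .
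\end{equation*}
By Lemma \ref{l:beam} with $N>d/2$,
\begin{equation*}
  (\Psi^-b,\mathcal U_h(t)\Psi^+a)=\int\alpha(q)\,\mathcal I_h(q)\,dq+o(1),\qquad
  \mathcal I_h(q)\coloneqq(2\pi h)^{-d/2}\int\alpha'A\,e^{i(\phi+|x|)/h}\,dx .
\end{equation*}
The integrals $\mathcal I_h(q)$ are uniformly bounded. By dominated convergence it suffices
to find their asymptotics for almost every fixed $q$.

(ii) Substitute $x=x_q+\sqrt h\,y$ and put $r'\coloneqq|x_q|$. If $\alpha'(x_q)=0$, then
$\mathcal I_h(q)\to0$. Otherwise the phase contains the term
$h^{-1/2}(\dot x(r+t)+\hat x_q)\cdot y$. By the Riemann--Lebesgue lemma,
$\mathcal I_h(q)\to0$ unless $\dot x(r+t)=-\hat x_q$.

In the remaining case the ray is heading for the origin. So $r+t+r'=\ell_n(\omega)$ for
exactly one $n$, and $-\hat x_q=\Theta^n\omega$. The Hessian of $\phi+|x|$ at $x_q$ is
$\frac i{1+it}\oplus(Z+1/r')$. In the Gaussian integral the factors $1+it$ cancel, and
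\begin{equation*}
  \mathcal I_h(q)=e^{i\ell_n/h}\alpha'(x_q)\,\sigma^{m(\ell_n)}[\det Y(r+t)]^{-1/2}
     \big[\det(-i(Z+1/r'))\big]^{-1/2}+o(1).
\end{equation*}
The last factor is the product of the principal roots of the eigenvalues.

(iii) For $\tau>0$ the eigenvalues of $\id+\tau Z$ lie in $\C_+$, and
$Y(r+t+\tau)=(\id+\tau Z)Y(r+t)$ for $\tau\leq r'$. Hence, with continuous branches,
\begin{equation*}
  [\det Y(r+t)]^{-1/2}\big[\det(-i(Z+1/r'))\big]^{-1/2}
   =\bar c_d\,r'^{\,(d-1)/2}\,[\det Y(\ell_n)]^{-1/2}.
\end{equation*}
On the initial segment $Y(\tau)=(\tau/r-i(r-\tau))\id$. Therefore $Y(0)=-ir\id$ and
$[\det Y(0)]^{-1/2}=\bar c_d\,r^{-(d-1)/2}$. The Jacobi matrix $YY(0)^{-1}$ has the data
$(\id,(ir^{-2}-r^{-1})\id)$, and the second entry is in $\mathfrak S$. By Lemma \ref{l:U},
for almost every such $q$,
\begin{equation*}
  \mathcal I_h(q)=\bar c_d^{\,2}\,e^{i\ell_n/h}\alpha'(x_q)\,(r'/r)^{(d-1)/2}J_n(\omega)+o(1).
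\end{equation*}
Since $dq=r^{d-1}dr\,d\omega$, all powers of $r$ and $r'$ cancel. This proves \eqref{fixedt}.

(iv) The same argument applies to $\mathcal U_h^0(t)$. There no ray returns, so the limit is
zero. We multiply \eqref{fixedt} by $e^{i\zeta t}$ and integrate, using dominated
convergence. Since $\ell_n\geq2$ and $\int\beta=1$,
\begin{equation*}
  \int_0^\infty e^{i\zeta t}(\beta_\zeta*\beta_\zeta)(\ell_n-t)\,dt=e^{i\zeta\ell_n}.
\end{equation*}
Comparing \eqref{M} with \eqref{Un} finishes the proof.
\end{proof}

\section{Asymptotics of the energy difference \texorpdfstring{$\E_L(\nu)$}{}}
\label{s:asymptotics}

For an operator $U$ on $\hh$ with $\|U\|<1$ put
\begin{equation*}
  \mathcal D(U)\coloneqq\det\big[(\id-U)^{-1}(\id-US(\nu))\big]
   =\det\big[\id-(\id-U)^{-1}UT\big].
\end{equation*}
Its reciprocal is $\det[\id+(\id-US(\nu))^{-1}UT]$, and $\varkappa_j(T)=O(j^{-4})$. As in
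Lemma \ref{l:Delta} we obtain
\begin{equation}\label{Dbound}
  \big|\ln|\mathcal D(U)|\big|\leq C\Big(\frac{\|U\|}{1-\|U\|}\Big)^{1/2}.
\end{equation}

\subsection{Finite size energy}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $s>0$. By Lemma \ref{l:M} and Proposition \ref{p:limit},
\begin{equation*}
  \Delta_L(\nu+2iks/L)-\mathcal D(U(kL+is))\to0
\end{equation*}
uniformly in $\nu\in I$. By Lemma \ref{l:Delta} and \eqref{Dbound}, the moduli of both
terms stay away from $0$ and $\infty$, and their logarithms have a common majorant that is
integrable in $s$. Dominated convergence in \eqref{contour} gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:examples}]
1. If $\mathcal L$ is a null set, then $U=0$. In a convex polytope, unfolding shows that
each finite sequence of faces is followed by at most one loop. So $\mathcal L$ is countable.

2. In the unit ball $\ell=2$, $\Theta\omega=-\omega$ and $Q_1=-2\id$. The Jacobi matrix
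$Y_0+iY_1$ is scalar and runs along straight lines from $1$ through $1+i$ to $-1$. Hence
$J=\sigma c_d^2$ and $U(kL+is)=e^{-2s}\sigma u\mathcal P$.

For the antipodal ball, $M_L$ equals the Neumann operator on even and the Dirichlet
operator on odd functions. So Proposition \ref{p:limit}, and with it \eqref{main}, holds with
$U(kL+is)=e^{-2s}u\id$.

In all three cases $U=U(kL)$ is unitary and has finite spectrum. Let $\Pi_v$ be its
eigenprojections, and write $S=S(\nu)$. For a Lipschitz function $f$ on the unit circle,
\begin{equation*}
  f(US)-f(U)=\sum_{v\in\spec(U)}f_v(US)\,UT\,\Pi_v,\qquad
  f_v(v')\coloneqq\frac{f(v')-f(v)}{v'-v},\quad f_v(v)\coloneqq0 .
\end{equation*}
Thus $\tr[f(US)-f(U)]$ exists. It is continuous under pointwise convergence of $f$ with
bounded Lipschitz constants. Expanding the logarithm of the determinant in powers of
$e^{-2s}$ gives
\begin{equation*}
  -2\int_\eps^\infty\ln|\mathcal D(e^{-2s}U)|\,ds=\tr[f^\eps(US)-f^\eps(U)],\qquad
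  f^\eps(v)\coloneqq\re\Li_2(e^{-2\eps}v),
\end{equation*}
where $\Li_2(v)=\sum_{n\geq1}v^n/n^2$. The angular derivative of $f^\eps$ is
$\arg(1-e^{-2\eps}v)$, which is uniformly bounded. As $\eps\to0$,
$f^\eps(v)\to\frac14\arccos^2(-\re v)-\frac{\pi^2}{12}$. This proves \eqref{ball}.

3. For $U=-\id$ the trace in \eqref{ball} is $\sum_j4\delta_j^2$. For $U=\id$ it is
$\sum_j[(\pi-2|\delta_j|)^2-\pi^2]$.
\end{proof}

\subsection{Optimal bound for arbitrary containers}

We use H\"ormander's theorem \cite{Hormander} for the first derivative. It says that if
$f\in C^1(\R)$ is real and bounded, its Fourier transform vanishes in $(-\tau,\tau)$, and
$-m_1\leq f'\leq m_2$ with $m_1,m_2>0$, then
\begin{equation}\label{bohr}
  \sup|f|\leq\frac\pi\tau\,\frac{m_1m_2}{m_1+m_2}.
\end{equation}
The right-hand side is the amplitude of the triangular wave with period $2\pi/\tau$ and
slopes $-m_1$ and $m_2$.

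\begin{lemma}\label{l:extremal}
Let $U(\zeta)$ be any holomorphic operator function on $\C_+$ with
$\|U(\zeta)\|\leq e^{-2\rho\im\zeta}$. Then
\begin{equation*}
  \Big|\int_0^\infty\ln|\mathcal D(U(is))|\,ds\Big|
   \leq\frac1{2\rho}\sum_j|\delta_j|(\pi-|\delta_j|).
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{Dbound} it suffices to bound the integral over $(\eps,\infty)$. We drop the
vanishing phase shifts and add $\pi$ to the negative ones. Then $0<\delta_j<\pi$, and the
sum on the right becomes $\sum_j\delta_j(\pi-\delta_j)$.

We switch the phase shifts on one at a time. Let $e_j$ be the corresponding orthonormal
eigenvectors of $S(\nu)$. Put $S_j\coloneqq\id+(e^{2i\delta_j}-1)(e_j,\cdot)e_j$ and
$U_j\coloneqq US_1\cdots S_j$, with $U_0\coloneqq U$. Then $\mathcal D(U)=\prod_jd_j$, where
\begin{equation*}
  d_j\coloneqq\det\big[(\id-U_{j-1})^{-1}(\id-U_j)\big]
   =1-(e^{2i\delta_j}-1)b_j
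   =e^{i\delta_j}\big(\cos\delta_j-i(1+2b_j)\sin\delta_j\big)
\end{equation*}
and $b_j\coloneqq(e_j,(\id-U_{j-1})^{-1}U_{j-1}e_j)$. The reciprocal $1/d_j$ has the same
form. Therefore $|d_j^{\pm1}-1|\leq C_\eps\sin\delta_j\,e^{-2\rho\im\zeta}$ for
$\im\zeta\geq\eps$, and we may integrate $\sum_j\ln|d_j|$ term by term.

Since $\|U_{j-1}\|<1$, we have $\re(1+2b_j)>0$. Hence $g\coloneqq\ln d_j$ is holomorphic on
$\C_+$ and
\begin{equation*}
  \delta_j-\pi<\im g<\delta_j,\qquad
  |g(\zeta)|\leq Ce^{-2\rho\im\zeta}\quad\text{for}\ \im\zeta\geq\eps .
\end{equation*}
The primitive $g_1(\zeta)\coloneqq-i\int_0^\infty g(\zeta+iy)\,dy$ obeys the same
exponential bound. By the Paley--Wiener theorem, the Fourier transform of
$g_1(\cdot+i\eps)$ is supported in $[2\rho,\infty)$. So $f\coloneqq\im g_1(\cdot+i\eps)$
satisfies the assumptions of \eqref{bohr} with $\tau=2\rho$, $m_1=\pi-\delta_j$ and
$m_2=\delta_j$. We conclude that
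\begin{equation*}
  \Big|\int_\eps^\infty\ln|d_j(is)|\,ds\Big|=|f(0)|\leq\frac{\delta_j(\pi-\delta_j)}{2\rho}.
  \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bound}]
(i) Upper bound. Take any sequence of containers with $L\to\infty$. By \eqref{Mbound} and
Montel's theorem, along a subsequence $M_L(\zeta)$ converges weakly for all $\zeta\in\C_+$.
The limit $M(\zeta)$ is holomorphic and satisfies \eqref{Mbound}. By Lemmas \ref{l:Delta}
and \ref{l:M} and by \eqref{contour},
\begin{equation}\label{subseq}
  L\FSE(\nu)\to-\frac{2k}\pi\int_0^\infty\ln|\det(\id-M(is)T)|\,ds .
\end{equation}

For $\im z>0$ we have $\im(\chi R_L(z)\chi)\geq0$. Lemma \ref{l:M}.1 and \eqref{T} turn this
into $\Gamma^*(\id+M+M^*)\Gamma\geq0$. Since $\Gamma$ has dense range, $\id+M+M^*\geq0$. It
follows that $\|(\id+M)^{-1}\|\leq2$ and $\|Ma\|\leq\|(\id+M)a\|$ for all $a\in\hh$. Hence
$U\coloneqq M(\id+M)^{-1}$ satisfies $\|U\|\leq\min\{1,2\|M\|\}$.

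By \eqref{Mbound}, the function $e^{-2i\rho\zeta}U(\zeta)$ is bounded on $\C_+$. Its norm
has upper limit at most one on the real axis. The Phragm\'en--Lindel\"of principle gives
$\|U(\zeta)\|\leq e^{-2\rho\im\zeta}$. Since $\det(\id-MT)=\mathcal D(U)$, Lemma
\ref{l:extremal} bounds the modulus of the limit in \eqref{subseq} by
$\frac k{\pi\rho}\sum_j|\delta_j|(\pi-|\delta_j|)$. Finally, $\rho<1$ was arbitrary.

(ii) Lower bound. Given $L$, choose $L'\in[L,L+\pi/k)$ with $c_d^2e^{2ikL'}=1$. The
antipodal ball of radius $L'$ is a container of size $L$. By Corollary \ref{c:examples}.3 it
attains the bound as $L\to\infty$.
\end{proof}

\subsection{Fixed particle number}

In dimension one, fixing the particle number can change the finite size energy, see
\cite[Sec.~5.1]{OS}. For $d\geq2$ the level spacing is typically too small for that. We say
that $\Lambda$ obeys the two-term Weyl law if the number of eigenvalues below $\tau^2$ of
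its Laplacian is $C_0\tau^d+C_1\tau^{d-1}+o(\tau^{d-1})$. This is true for balls and boxes,
and for smooth domains whose periodic billiard rays have measure zero \cite{Ivrii,SV}.

\begin{proposition}\label{p:mc}
Let $H_L$ be as in Hypothesis \ref{h} and let $\Lambda$ obey the two-term Weyl law. Let
$N=N_L$ be such that $\lambda_{N,L}\in I$. Then
\begin{equation*}
  \sum_{j\leq N}(\mu_{j,L}-\lambda_{j,L})=\E_L(\lambda_{N,L})+o(1/L).
\end{equation*}
\end{proposition}

\begin{proof}
We omit the index $L$ of the eigenvalues. For every $E$ we have
$\sum_j(E-\lambda_j)_+\geq NE-\sum_{j\leq N}\lambda_j$, with equality at $E=\lambda_N$. The
same holds for the $\mu_j$. Hence
\begin{equation}\label{sandwich}
  \E_L(\lambda_N)\leq\sum_{j\leq N}(\mu_j-\lambda_j)\leq\E_L(\mu_N).
\end{equation}
The function $\ln|\Delta_L|$ is harmonic on $\C_+$. Lemma \ref{l:Delta} and the interior
gradient estimate bound it by $C(Ly)^{-1/2}$, and its gradient by $Cy^{-1}(Ly)^{-1/2}$, at
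the points $E+iy$ with $E$ near $I$. We split the first integral in \eqref{contour} at
$y=\eps/L$ and use that $\xi$ is locally bounded. This gives
\begin{equation}\label{holder}
  |\E_L(E)-\E_L(E')|\leq C\sqrt\eps/L\qquad\text{for}\ |E-E'|\leq2\eps/L,\ 0<\eps\leq1 .
\end{equation}

Fix $\eps$. By the Weyl law and $d\geq2$, the number of $\lambda_j$ in an interval of length
$\eps/L$ near $I$ tends to infinity. Suppose that $\mu_N>\lambda_N+2\eps/L$ along a sequence
of lengths. Then $\xi_L\to+\infty$ uniformly on $(\lambda_N+\eps/L,\lambda_N+2\eps/L)$,
which contradicts \eqref{holder}. The case $\mu_N<\lambda_N-2\eps/L$ is excluded in the same
way. So $|\mu_N-\lambda_N|\leq2\eps/L$ for large $L$. The claim follows from
\eqref{sandwich} and \eqref{holder}, since $\eps$ is arbitrary.
\end{proof}

\section{Asymptotics on the torus}\label{s:torus}

On the torus, $D_L(w^2)$ has the kernel $\mathcal G_w(x-x')$ with
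$\mathcal G_w(x)\coloneqq\sum_{n\in\Z^d\setminus\{0\}}G_w(x+2Ln)$. As in Lemma \ref{l:D},
\begin{equation}\label{torus0}
  \|D_L(w^2)\|_1\leq C\|\mathcal G_w\|_{H^{d+1}(2B)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:torus}]
(i) For $y\geq L^{-2}$ we have $|\ln|\Delta_L(\nu+iy)||\leq CL^\eps\|D_L(\nu+iy)\|_1$.
Indeed, this follows from \eqref{Delta} if $\|D_L\mathcal T\|_1\leq\frac12$, and from Lemma
\ref{l:Delta} otherwise. Let $L^{-2}\leq y_0\leq L^{-1/2}$. Using Lemma \ref{l:Delta} also
for $y<y_0$ and $y>L^{-1/2}$, we get from \eqref{contour}
\begin{equation}\label{torus1}
  |\FSE(\nu)|\leq CL^\eps\Big(y_0+\int_{y_0}^{L^{-1/2}}\|D_L(\nu+iy)\|_1\,dy\Big).
\end{equation}
By \eqref{torus0} and \eqref{green1}, the integrand is at most
\begin{equation*}
  C\sum_{n\neq0}(L|n|)^{-\frac{d-1}2}e^{-cyL|n|}\leq CL^{-d}y^{-\frac{d+1}2}.
\end{equation*}
The choice $y_0=L^{-2d/(d+1)}$ proves the pointwise bound.

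(ii) We claim that for $x\in2B$, $|\alpha|\leq d+1$ and $L^{-2}\leq y\leq L^{-1/2}$
\begin{equation}\label{torus2}
  \int_I|\partial^\alpha\mathcal G_{\sqrt{\nu+iy}}(x)|^2\,d\nu\leq CL^\eps(yL^2)^{1-d}.
\end{equation}
The integrand is subharmonic in $w=\sqrt{\nu+iy}$. It therefore suffices to bound the
integral over horizontal segments $w=p+i\tau$, where $cy\leq\tau\leq Cy$ and $p$ ranges over
a compact subset of $(0,\infty)$.

We insert a smooth cut-off in $p$, expand the square, and integrate by parts twice in $p$,
using \eqref{green2}. The pair $n,n'$ contributes at most
\begin{equation*}
  C(r_nr_{n'})^{-\frac{d-1}2}e^{-\tau(r_n+r_{n'})}(1+|r_n-r_{n'}|)^{-2},\qquad
  r_n\coloneqq2L|n|.
\end{equation*}
By Young's inequality, the sum over all pairs is at most $C\sum_lN_l^2\,l^{1-d}e^{-2\tau l}$,
where $N_l$ is the number of $n\neq0$ with $l\leq r_n<l+1$.

Let $X\leq l<2X$ with $X\geq L$. Then $|n|^2$ takes at most $1+CX/L^2$ values. By the
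divisor bound, each of them is a sum of $d$ squares in at most $C(X/L)^{d-2+\eps}$ ways.
Moreover, $\sum_{X\leq l<2X}N_l\leq C(X/L)^d$. So these $l$ contribute at most
\begin{equation*}
  C(X/L^2)^{d-1}(1+X/L^2)(X/L)^\eps e^{-2\tau X}.
\end{equation*}
Summing over dyadic $X$ gives \eqref{torus2}.

For $d\geq3$, \eqref{torus0} and \eqref{torus2} imply
$\int_I\|D_L(\nu+iy)\|_1\,d\nu\leq CL^\eps(yL^2)^{-1}$. Now \eqref{torus1} with $y_0=L^{-2}$
gives the upper bound for the mean, after renaming $\eps$.

(iii) The eigenvalues of $H_L$ are integer multiples of $\theta\coloneqq(\pi/L)^2$. Between
two consecutive multiples, $\xi_L$ is non-increasing and integer-valued. On $I$, the
continuous function $\xi$ stays between two consecutive integers, at a distance at least
$c$ from both. So in each such interval $(\FSE)'=\xi_L-\xi$ has modulus at least $c$ and
changes sign at most once. On one half of the interval $\FSE$ is thus monotone with slope
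at least $c$ in modulus, and that half contributes at least $c\theta^2/16$ to
$\int|\FSE|$. There are about $|I|/\theta$ such intervals in $I$. This proves the lower bound.
\end{proof}

\appendix
\section{Scattering theory}\label{s:scattering}

The following facts are standard. Unless another source is given, see \cite{Yafaev}.

\subsection{Green function}

For $\im w>0$ the resolvent $R(w^2)$ has the kernel $G_w(x-y)$, where
\begin{equation*}
  G_w(x)=\frac i4\Big(\frac w{2\pi|x|}\Big)^{\frac d2-1}H^{(1)}_{\frac d2-1}(w|x|).
\end{equation*}
The behaviour of the Hankel function at $0$ and $\infty$ gives, for $|x|\geq1$,
\begin{equation}\label{green1}
  |\partial^\alpha G_w(x)|\leq C_\alpha|w|^{-\frac12}(1+|w|)^{d+|\alpha|}
     |x|^{-\frac{d-1}2}e^{-|x|\im w}.
\end{equation}
For $w$ near a compact subset of $(0,\infty)$, as $|x|\to\infty$,
\begin{equation}\label{green2}
  G_w(x)=\frac{ic_d}{2w}\Big(\frac w{2\pi|x|}\Big)^{\frac{d-1}2}e^{iw|x|}
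     \big(1+O(|x|^{-1})\big).
\end{equation}
The last bracket may be differentiated in $x$ and $w$ without worsening the error.

\subsection{Scattering matrix}

The limiting absorption principle states that $\chi R(z)\chi$ and $\chi R_V(z)\chi$ extend
norm-continuously from either half-plane to $(0,\infty)$. There are no exceptional points,
because $H_V$ has no positive eigenvalues. In particular, both operators are bounded for
$\re z\in I$. Define $\Gamma:L^2(B)\to\hh$ by
\begin{equation}\label{Gamma}
  (\Gamma f)(\omega)\coloneqq2^{-\frac12}k^{\frac{d-2}2}(2\pi)^{-\frac d2}
     \int_Be^{-ik\omega\cdot y}f(y)\,dy .
\end{equation}
The kernel is smooth, so $\varkappa_j(\Gamma)=O(j^{-p})$ for all $p$. The range of $\Gamma$
is dense. Indeed, $\Gamma^*a$ is the restriction to $B$ of an entire function, which
vanishes only for $a=0$. We have
\begin{equation}\label{T}
  \im\big(\chi R(\nu+i0)\chi\big)=\pi\Gamma^*\Gamma,\qquad
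  S(\nu)-\id=-2\pi i\,\Gamma\,\mathcal T(\nu+i0)\,\Gamma^* .
\end{equation}

\subsection{Spectral shift function \texorpdfstring{$\xi$}{}}

The function $\xi$ is locally integrable, vanishes near $-\infty$, and satisfies
$\tr[g(H_V)-g(H)]=\int g'\xi$ for $g\in C_c^\infty(\R)$. It is continuous on $(0,\infty)$.
The Birman--Solomyak formula \cite{BS,AS} states that for $f\in C_c^\infty(\R)$
\begin{equation}\label{BS}
  \int f\xi\,d\lambda=\int_0^1\tr[V\chi f(H+\alpha V)\chi]\,d\alpha,\qquad
  \int f\xi_L\,d\lambda=\int_0^1\tr[V\chi f(H_L+\alpha V)\chi]\,d\alpha .
\end{equation}
The second identity is the Hellmann--Feynman formula, summed over the eigenvalues.

\end{document}
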